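\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Force balancing and blow-up sets]{Force balancing confines the blow-up set of embedded minimal disks to $C^1$ curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
White proved that the curvature blow-up set of a sequence of properly embedded minimal disks is locally contained in a $C^1$ curve. We deduce this from the Colding-Minicozzi theory by a short flux argument, without using Meeks's regularity theorem or the uniqueness of the helicoid.
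\end{abstract}

\maketitle

\section*{Introduction}

Consider minimal disks $D_n$, each properly embedded in an open set $U\subset\RR^3$. Their curvatures are said to blow up at $p$ if $|A|(p_n)\to\infty$ for some points $p_n\in D_n$ tending to $p$, where $A$ is the second fundamental form. Along a subsequence, there are a relatively closed set $K\subset U$ and a minimal lamination $L$ of $U\setminus K$ such that
\begin{equation}\label{setting}
\begin{gathered}
\text{the curvatures of the $D_n$ blow up at every point of $K$, and}\\
\text{$D_n\to L$ in $U\setminus K$ with locally bounded curvature.}
\end{gathered}
\end{equation}
We give a new proof of the following theorem of White~\cite{White}.

\begin{theorem}\label{Intro}
Near each of its points, $K$ lies in a rotated copy of the graph of a $C^1$ map $\RR\to\RR^2$.
\end{theorem}

The work of Colding and Minicozzi~\cite{CM2,CM4} gives a Lipschitz graph. To get a $C^1$ graph, one must show that short chords of $K$ are almost perpendicular to $L$. White reduces this, by rescaling, to a theorem of Meeks~\cite{Meeks}: when $U=\RR^3$, a nonempty blow-up set is a line perpendicular to the leaves. Meeks's theorem rests in turn on the uniqueness of the helicoid, which was proved by Meeks and Rosenberg~\cite{MR} and later, more simply, by Bernstein and Breiner~\cite{BB}. Both of those proofs determine the conformal type and the Weierstrass data of an arbitrary properly embedded minimal disk in $\RR^3$.

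We keep the Colding-Minicozzi theory and dispense with both of the later theorems. The idea is that perpendicularity expresses a balance of forces. On a minimal disk with position vector $X$ and unit normal $\nu$, the flux form $\nu\times dX$ has a primitive $X^*$. Near a point of large curvature, the disk has almost horizontal sheets on which $\nu$ points up and others on which it points down. The horizontal part of $X^*-e_3\times X$ is almost constant along the former, and that of $X^*+e_3\times X$ is almost constant along the latter. Where the two kinds of sheets join, we can subtract, and so $e_3\times X$ is almost constant there. That is, the points of large curvature line up vertically. Proposition~\ref{Flux} makes this precise, and one maximization carries the conclusion over to $K$.

Several ingredients are borrowed. Rescaling a chord to unit length and finishing with Whitney's theorem are from~\cite{White}. Looking next at the scale of the curvature is Meeks's strategy. Lemma~\ref{Compactness} is a known consequence of the Colding-Minicozzi theory (compare~\cite{MR,BB}). Lemma~\ref{Decay} is a variant of a decay estimate of Colding and Minicozzi~\cite{CMproper}; that estimate is used in~\cite{BB} with exponent $5/12$, whereas we need an exponent greater than $1/2$. Ordering sheets by height is also a familiar device; see, for example,~\cite{BT}. We do not address White's question of whether $C^1$ can be improved to $C^{1,1}$.

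\section{Results}

Write points of $\RR^3$ as $x=(x',x_3)$. The {\bf slope} of a surface at a point is the tangent of the angle between its tangent plane and the horizontal. Let $\sigma=1/|A|\in(0,\infty]$. A point $y$ of the surface is a {\bf core point} if $\sigma(y)<\infty$ and $\sigma\ge\sigma(y)/2$ at all points of the surface in the ball $\BB(y,\sigma(y)/4)$.

A {\bf disk system} in an open ball is a union of disjoint minimal disks, each properly embedded in the ball. By the convex hull property, its intersection with a smaller ball is again a disk system. An {\bf expanding sequence} is a sequence of disk systems in balls $\BB(0,R_n)$ with $R_n\to\infty$.

A {\bf multigraph} is the graph of a solution $u(\rho,\theta)$ of the minimal surface equation on part of the universal cover of a punctured plane. Its {\bf separation} is
\[
 w(\rho,\theta)=u(\rho,\theta+2\pi)-u(\rho,\theta).
\]

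Here is everything that we use from the Colding-Minicozzi theory.

\begin{theorem}[Colding-Minicozzi]\label{CM}
There is a $\delta\in(0,1)$ with the following properties.
\begin{enumerate}[\upshape (a)]
\item Let $\Sigma$ be a disk system in $\BB(y,R)$ with $y\in\Sigma$. If $\sigma(y)<\delta R$, then only one of its disks meets $\BB(y,\delta R)$.
\item For each $\eps>0$ there is a $C$ as follows. Let $\Sigma$ be a disk system in $\BB(y,R)$ with $y\in\Sigma$ and $\sigma(y)<R/C^2$. In suitable orthonormal coordinates centered at $y$, it contains a multigraph over $\{C\sigma(y)\le\rho\le R/C,\ |\theta|\le2\pi\}$ with $|u|\le\eps\rho$ and $|\nabla u|\le\eps$.
\item Let $\Sigma_n$ be disk systems in $\BB(p,R)$ whose curvatures blow up at $p$. Along a subsequence, multigraphs in $\Sigma_n$ converge smoothly to $\Gamma\setminus\{p\}$, where $\Gamma\ni p$ is a smooth minimal graph, with gradient at most $1$, over a flat disk of center $p$ and radius $\delta R$.
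\item Let $\Sigma_n$ be an expanding sequence whose curvatures are not uniformly bounded on some compact set. After passing to a subsequence and rotating, there is a curve $S=\{(c(t),t):t\in\RR\}$, with $c$ Lipschitz of constant at most $1/(2\delta)$, such that the curvatures blow up at each point of $S$ and $\Sigma_n$ converges in $\RR^3\setminus S$ to the foliation by horizontal planes. The slopes and curvatures tend to $0$ locally uniformly off $S$.
\end{enumerate}
\end{theorem}

Part (a) is the one-sided curvature estimate in the form of \cite[Corollary~0.4]{CM4}. Parts (b) and (c) are \cite[Theorems~0.2 and~5.8]{CM2}. Part (d) is \cite[Theorem~0.1]{CM4}, whose proof takes the universal Lipschitz constant from Corollary~I.1.9 there. It is stated for single disks, and it extends to disk systems by~(a).

\begin{lemma}\label{Compactness}
Let $\Sigma_n$ be an expanding sequence such that $0$ is a core point of each $\Sigma_n$, with $\sigma(0)=1$. Then a subsequence converges smoothly, with multiplicity one, to a properly embedded minimal disk $M$ in $\RR^3$.
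\end{lemma}

\begin{proof}
The curvatures are locally uniformly bounded. Otherwise (d) would apply; but $0$ could not lie on $S$, since $|A|\le2$ near $0$, nor off $S$, since $|A|(0)=1$. So a subsequence converges to a minimal lamination of $\RR^3$. No leaf is a plane. For a plane would produce, for large $R$ and then large $n$, an almost flat component of $\Sigma_n\cap\BB(0,R)$ that meets $\BB(0,\delta R)$ and does not contain $0$, contrary to~(a).

If two different local sheets of $\Sigma_n$ converged to the same piece of a leaf, their normalized differences would yield a positive Jacobi field on the universal cover of that leaf. That cover would be a complete, orientable, stable minimal surface, and hence a plane~\cite{FCS}. Thus the convergence has multiplicity one and the limit $M$ is properly embedded. By (a), $M$ is connected. A loop in $M\cap\BB(0,R)$ lifts to a loop in the disk system $\Sigma_n\cap\BB(0,R)$, where it contracts. So $M$ is simply connected.
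\end{proof}

Consequently, for each $\lambda$ there is a $C(\lambda)$ such that, for points $x$ and $y$ of any properly embedded minimal disk $M$ in $\RR^3$,
\begin{equation}\label{short}
\dist_M(x,y)\le C(\lambda)\,\sigma(y)\quad\text{if $y$ is a core point and $|x-y|\le\lambda\sigma(y)$.}
\end{equation}
(Apply the lemma to a rescaled sequence of counterexamples.)

\begin{lemma}\label{Decay}
There are constants $N>4\pi$ and $C$ as follows. Let $u$ define a multigraph over $\{\rho\ge1,\ |\theta|\le N\}$ whose separation does not change sign. Suppose that $|\nabla u|\le1/N$ and that $\nabla u\to0$ as $\rho\to\infty$. Then $|\nabla u|\le C\rho^{-2/3}$ for $0\le\theta\le2\pi$.
\end{lemma}

\begin{proof}
Using the operator norm for the Hessian, let
\[
 m=\max\{\rho|\nabla^2u|,\ |w|/\rho\},\qquad
 b(r)=\sup\{m:\rho\ge r,\ 0\le\theta\le2\pi\}.
\]
The quantity $m$ is scale invariant, and interior estimates bound $b(2)$ by a universal constant. We claim that if $N$ is large enough, then $b(2r)\le2^{-2/3}b(r)$ for all $r\ge N$. Iteration then gives $|\nabla^2u|\le C\rho^{-5/3}$ for $\rho\ge N$, and the lemma follows by integrating from infinity.

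Suppose that the claim fails for functions $u_j$ with $N_j\to\infty$. Increasing $r$ if necessary and then rescaling it to $1$, we may assume that $m>2^{-2/3}b_j$ at a point with $\rho=2$ and $0\le\theta\le2\pi$, where $b_j=b(1)>0$. The domains now exhaust the universal cover of the punctured plane. Since $\nabla u_j\to0$, both $u_j$ and $w_j$ solve linear elliptic equations whose coefficients converge smoothly to those of the Laplacian. By Harnack's inequality, a subsequence of $w_j/b_j$ converges smoothly to a harmonic function that does not change sign. The cover is conformally a plane, so this function is a constant $\kappa$, and $|\kappa|\le1$.

It follows that $\nabla^2u_j/b_j$ is locally bounded on all of $\{\rho>1\}$. After we subtract affine functions, a subsequence of $u_j/b_j$ converges there smoothly to a harmonic function $h$ with separation $\kappa$. Hence $\phi=\partial_1h-i\partial_2h$ is a single-valued holomorphic function on $\{|z|>1\}$, and $|z\phi'|=\rho|\nabla^2h|\le1$. The Laurent series of $z\phi'$ has no constant term, so the Schwarz lemma at infinity gives $|z\phi'|\le1/|z|$. Thus $\lim m/b_j\le1/2<2^{-2/3}$ on $\{\rho=2\}$, a contradiction.
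\end{proof}

We now come to the flux argument.

\begin{proposition}\label{Flux}
Let $M$ be a nonflat, properly embedded minimal disk in $\RR^3$. Suppose that for each $\eps>0$ there is a $\Lambda>0$ such that, for $x,y\in M$,
\begin{equation}\label{H}
\begin{gathered}
\text{if $|x'-y'|>\Lambda\sigma(y)$ and $|x_3-y_3|<\delta|x'-y'|$,}\\
\text{then the slope at $x$ is at most $\eps$.}
\end{gathered}
\end{equation}
Then there is a constant $C$ such that $|x'|\le C(1+\sigma(x))$ for all $x\in M$.
\end{proposition}

\begin{proof}
We may assume that $0\in M$ and $\sigma(0)<\infty$. Because $M$ is minimal, the form $\nu\times dX$ is closed. Because $M$ is simply connected, there are maps $F_\pm:M\to\RR^2$ with $F_\pm(0)=0$ such that $dF_\pm$ is the horizontal part of $(\nu\mp e_3)\times dX$. They satisfy $|dF_\pm|\le2$ and
\begin{equation}\label{difference}
 |F_+(x)-F_-(x)|=2|x'|.
\end{equation}
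At a point with slope $\tau$ where $\pm\nu_3>0$, we have $|\nu'|\le\tau$, $|dx_3|\le\tau$ and $|\nu_3\mp1|\le\tau^2$. Therefore
\begin{equation}\label{quadratic}
 |dF_\pm|\le2\tau^2\quad\text{where $\pm\nu_3>0$.}
\end{equation}

\emph{Step 1: Multigraphs in $M$.}
Take $N$ from Lemma~\ref{Decay}, and take $\Lambda$ from \eqref{H} with $\eps=\delta/(2N)$. Suppose that $x,y\in M$ satisfy
\begin{equation}\label{start}
 r:=|x'-y'|>\Lambda\sigma(y),\qquad |x_3-y_3|<\delta r/2.
\end{equation}
Use polar coordinates about $y'$ in which $x'=(r,0)$. Starting at $x$, lift the arc $\{\rho=r,\ |\theta|\le N\}$ to $M$, and then lift the outward radial half-lines. As long as the slope is at most $\eps$, the height differs from $y_3$ by less than
\[
 \delta r/2+\eps Nr+\eps(\rho-r)\le\delta\rho,
\]
so \eqref{H} allows the lifting to continue. We obtain a multigraph in $M$ over $\{\rho\ge r,\ |\theta|\le N\}$ with $|\nabla u|\le\eps$. By \eqref{H} again, $\nabla u\to0$ at infinity.

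Since $M$ is embedded, $w$ vanishes everywhere or nowhere. If it vanished, the disk $M$ would consist of a compact disk and a single graph whose gradient tends to $0$. Then $M$ would have density one at infinity, and would be a plane by the monotonicity formula. So $w$ never vanishes. Lemma~\ref{Decay} and \eqref{quadratic} now give, with $\pm$ the sign of $\nu_3(x)$,
\begin{equation}\label{integrable}
 |dF_\pm|\le C(\rho/r)^{-4/3}\quad\text{on the part of the multigraph with $0\le\theta\le2\pi$.}
\end{equation}

\emph{Step 2: Values at infinity.}
A {\bf ray} with direction $e$, where $e\in\RR^2$ is a unit vector, is the germ at $t=\infty$ of a curve $(te,f(t))$ in $M$ with $f(t)=o(t)$. Apply Step~1 with $y=0$ and with $x$ far out on a ray. The ray is then the curve $\theta=0$ of the multigraph. By \eqref{integrable}, $F_\pm$ has a limit along it, where $\pm$ is the sign of $\nu_3$ on the ray. Call this limit the {\bf value} of the ray. The rays $\theta=\theta_0$ with $0\le\theta_0\le2\pi$ all have the same value, since the arcs of radius $\rho$ that join them change $F_\pm$ by $O(\rho^{-1/3})$.

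We claim that only finitely many values occur. It suffices to consider rays with one fixed direction $e$. These are ordered by height. Only finitely many lie between two given rays: each one, being trapped, continues back to a fixed vertical segment, which $M$ meets transversely. Passing from $\theta=0$ to $\theta=2\pi$ defines a bijection $T$ of this ordered set. It preserves values, it preserves order because $M$ is embedded, and it has no fixed point because $w\ne0$. So, for any ray $\gamma$, the sequence $T^k\gamma$ is monotone and unbounded in both directions. Hence every orbit of $T$ meets the finite interval from $\gamma$ to $T\gamma$, which proves the claim. Let $C_0$ bound the norms of the values.

\emph{Step 3: Conclusion.}
Let $y$ be a core point. Put $r=2\Lambda\sigma(y)$, and choose a unit vector $e$ with $y'=|y'|e$. The function $x_3$ is harmonic on the disk $M$, so its level sets contain no closed curves, and their components are unbounded. Hence some $x\in M$ has $x_3=y_3$ and $|x'-y'|=r$. The multigraph through $x$ passes over $y'+re$ at two different heights, each within $2\pi\eps r<\delta r/2$ of $y_3$. The vertical segment joining these two points is transverse to $M$ by \eqref{H}. Since $M$ separates $\RR^3$, the sign of $\nu_3$ alternates along the segment. So the segment contains points $x^+,x^-\in M$ with $\pm\nu_3(x^\pm)>0$.

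Each pair $(x^\pm,y)$ satisfies \eqref{start}, and by the choice of $e$ the curve $\theta=0$ of the resulting multigraph is a ray. Integrating \eqref{integrable} along it gives $|F_\pm(x^\pm)|\le C_0+Cr$. By \eqref{short}, it follows that $|F_\pm(y)|\le C_0+C\sigma(y)$ for both signs. Now \eqref{difference} gives
\[
 |y'|\le C_0+C\sigma(y).
\]

Finally, given any $x\in M$, let $y\in M$ minimize $\sigma(y)+|y-x|$. Then $\sigma(z)\ge\sigma(y)-|z-y|$ for all $z\in M$, so $y$ is a core point. Since $\sigma(y)+|y-x|\le\sigma(x)$, the bound for $y$ implies the bound for $x$.
\end{proof}

Theorem~\ref{Intro} is local, so it follows from the next theorem, which is White's more detailed statement \cite[Theorem~4]{White}.

\begin{theorem}\label{Main}
Let $D_n$ be disk systems in a ball $U$ that satisfy \eqref{setting}. Then each point of $K$ is the center of a ball $\BB\subset U$ such that:
\begin{enumerate}[\upshape (i)]
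\item For each $q\in K\cap\BB$, some leaf $L_q$ of $L\cap\BB$ extends across $q$ to a minimal graph $L_q\cup\{q\}$ that is properly embedded in $\BB$.
\item These graphs depend continuously on $q$ in the smooth topology.
\item After a rotation, $K\cap\BB$ lies in the graph of a $C^1$ map $\RR\to\RR^2$ that meets each $L_q\cup\{q\}$ orthogonally at $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $p\in K$, choose a graph $\Gamma_p$ as in Theorem~\ref{CM}(c), with $R=\dist(p,\partial U)$. Now fix $p$, and pass to the subsequence that produces $\Gamma_p$; this does not affect \eqref{setting}. Rotate so that $\Tan_p\Gamma_p$ is horizontal. A {\bf magnification} is a sequence $(D_{n_j}-a_j)/r_j$ with $n_j\to\infty$, $a_j\to p$ and $r_j\to0$. We regard it as an expanding sequence.

\emph{Step 1: If a magnification converges to parallel planes as in {\upshape (d)}, the planes are horizontal.}
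Choose $y_j\in D_{n_j}$ such that $(y_j-a_j)/r_j$ converges and $\sigma(y_j)/r_j\to0$. Given $\eps>0$, apply (b) at $y_j$ with a fixed radius $R$. We may assume that the base planes of the multigraphs converge to a plane $P$ through $p$. The magnified multigraphs show that the parallel planes make an angle of at most $\arctan\eps$ with $P$.

The unmagnified multigraphs subconverge to a multigraph over a punctured disk in $P$, with $|u|\le\eps\rho$ and $|\nabla u|\le\eps$. Suppose that the angle between $P$ and $\Tan_p\Gamma_p$ exceeded $\arctan\eps$. By the bound on $u$, the part of this multigraph over a small circle would pass from one side of $\Gamma_p$ to the other. By the bound on $\nabla u$, the two surfaces would meet transversely there. This is impossible, since both are limits of pieces of the $D_{n_j}$. So the parallel planes are within $2\arctan\eps$ of horizontal, and $\eps$ was arbitrary.

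\emph{Step 2: Every smooth limit of a magnification satisfies the hypothesis \eqref{H}.}
It suffices to find, for each $\eps>0$, a $\Lambda$ such that \eqref{H} holds for $x,y\in D_n\cap\BB(p,1/\Lambda)$ whenever $n\ge\Lambda$. If there is none, take counterexamples $x_j,y_j\in D_{n_j}$ for $\Lambda=j$, and consider the magnification $(D_{n_j}-y_j)/|x_j'-y_j'|$. Its curvatures blow up at $0$. By (d) and Step~1, a subsequence converges to horizontal planes away from a curve in the cone $\{|x_3|\ge2\delta|x'|\}$. The images of the $x_j$ lie in the compact set $\{|x'|=1,\ |x_3|\le\delta\}$, which misses that cone. So the slopes at the $x_j$ tend to $0$, a contradiction.

\emph{Step 3: If distinct points $p_j,q_j\in K$ tend to $p$, the lines $p_jq_j$ tend to the vertical.}
Otherwise we may assume that $(q_j-p_j)/|q_j-p_j|\to v$ with $v_1>0$. If $n_j\to\infty$ fast enough, the curvatures of
\[
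 \Sigma_j=(D_{n_j}-p_j)/|q_j-p_j|
\]
blow up at $0$ and at $v$. By (d) and Step~1, we may assume that $\Sigma_j$ converges to horizontal planes away from a Lipschitz graph $S$ over the $x_3$-axis, with $0,v\in S$. In particular $v_3\ne0$, and after a reflection $v_3>0$. Let
\[
 \ell(x)=\arctan x_1-ax_3,
\]
where $a\in(0,1)$ is so small that $\ell(v)>0$. Let $Q=\{|x|\le R,\ x_3\ge0\}$, where $R>1$ is so large that $\ell\le0$ on $S\cap\partial Q$.

Let $y_j$ maximize $\ell-\sigma$ on $\Sigma_j\cap Q$, which is compact for large $j$ by (a). We may assume that $y_j\to y$. Since the curvatures blow up along $S$,
\[
 \liminf\,\bigl(\ell(y_j)-\sigma(y_j)\bigr)\ge\ell(x)\quad\text{for every $x\in S\cap\operatorname{int}Q$.}
\]
Taking $x=v$, we see that $\ell(y)>0$ and that $\sigma(y_j)$ is bounded. As the curvatures tend to $0$ off $S$, it follows that $y\in S$, and hence that $y\in\operatorname{int}Q$. Taking $x=y$ now shows that $\sigma(y_j)\to0$.

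By maximality,
\[
 \sigma(x)\ge\sigma(y_j)+\ell(x)-\ell(y_j)\quad\text{for $x\in\Sigma_j\cap Q$.}
\]
Since $|\nabla\ell|\le2$, this makes $y_j$ a core point for large $j$. By Lemma~\ref{Compactness}, the magnification $(\Sigma_j-y_j)/\sigma(y_j)$ subconverges to a properly embedded minimal disk $M$ with $\sigma(0)=1$. On $M$, the last inequality becomes
\[
 \sigma(x)\ge1+\nabla\ell(y)\cdot x\ge1-|x'|-ax_3.
\]
By Step~2 and Proposition~\ref{Flux}, we also have $|x'|\le C(1+\sigma(x))$. Together these give
\[
 \dist(x,Z)\le C'(1+\sigma(x))\quad\text{for $x\in M$,}
\]
where $Z$ is the half-line $\{x'=0,\ x_3\ge0\}$. Thus, along any subsequence, the curvatures of the surfaces $M/k$, $k=1,2,\dots$, blow up at $0$ and at no point outside $Z$. This contradicts (d), because a half-line cannot contain a graph over an entire line.

\emph{Step 4: Conclusion.}
Away from $K$, each $\Gamma_q$ is locally a piece of a leaf of $L$. By Step~3, $\Gamma_p$ meets $K$ near $p$ only at $p$. Suppose that $q_j\in K$ tends to $p$. A subsequence of the $\Gamma_{q_j}$ converges smoothly to a minimal graph $\Gamma$ through $p$, which is also tangent to $L$ away from $K$. Two minimal surfaces through $p$ either coincide near $p$ or meet transversely at other points arbitrarily close to $p$. Hence $\Gamma=\Gamma_p$ near $p$. Since $p$ was arbitrary, the germ of $\Gamma_q$ at $q$ depends continuously on $q\in K$.

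Choose a ball $\BB$ about $p$ so small that the surfaces $\Gamma_q\cap\BB$, $q\in K\cap\BB$, are connected, almost horizontal graphs properly embedded in $\BB$, and that all chords of $K\cap\overline\BB$ are almost vertical. Then $\Gamma_q\cap\BB$ meets $K$ only at $q$, so $L_q=(\Gamma_q\cap\BB)\setminus\{q\}$ is a leaf of $L\cap\BB$. This proves (i), and (ii) follows from the previous paragraph by unique continuation.

Write $K\cap\overline\BB=\{(f(t),t):t\in E\}$ with $E\subset\RR$ compact. Let $(g(t),1)$ be normal to $\Gamma_q$ at $q=(f(t),t)$. Then $g$ is continuous. Step~3, applied at each point of $K\cap\overline\BB$, and compactness give
\[
 f(s)-f(t)-(s-t)g(t)=o(|s-t|)\quad\text{uniformly for $s,t\in E$.}
\]
Whitney's extension theorem \cite[Theorem~I]{Whitney} says that under these conditions $f$ extends to a $C^1$ map on $\RR$ whose derivative on $E$ is $g$. This proves~(iii).
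\end{proof}

\begin{remark}
The proof also covers the Riemannian setting of \cite[Remark~7]{White}, in which a mean convexity hypothesis ensures that the $D_n$ meet small geodesic balls in disks. One works in normal coordinates at $p$ and, as in~\cite{White}, uses the Colding-Minicozzi theorems in their Riemannian form. Along a magnification the metrics converge smoothly to the Euclidean metric, so the limit $M$ lies in Euclidean space. Lemma~\ref{Decay} and Proposition~\ref{Flux} are applied only to $M$, and therefore need no change.
\end{remark}

\end{document}
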